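\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eb}{\varepsilon}
\newcommand{\Dt}{\partial_t}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Inertial manifolds for modified-Leray-$\alpha$ models]{Inertial manifolds for modified-Leray-$\alpha$ models on a torus: polynomial dimension and the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
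\begin{abstract}
The 3D modified Leray-$\alpha$ model on a torus is shown to have an inertial manifold whose dimension is polynomial in the Grashof number. For the family of such models with dissipation $(-\Delta)^\beta$ and filter $(1-\alpha^2\Delta)^{-\theta}$, it is proved that an inertial manifold exists for every smooth bounded time-dependent force if and only if $\beta+\theta\ge3/2$. In 2D the threshold is $5/4$, with the endpoint left undecided. In particular, the 2D Navier--Stokes equations with a suitable smooth time-dependent force have no inertial manifold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

It is an old question whether the long-time behaviour of the Navier--Stokes equations (NSE) can be described by finitely many ODEs. In 3D the question is usually asked for regularized systems, in which small scales are filtered or damped more strongly. We consider the family
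\begin{equation}\label{model}
\begin{cases}
u_t+\nu(-\Delta)^\beta u+(u\cdot\nabla)\bar u+\nabla p=f,\\
\nabla\cdot u=0,\qquad \bar u=(1-\alpha^2\Delta)^{-\theta}u
\end{cases}
\end{equation}
on the torus $\mathbb T^d=[-\pi,\pi]^d$, $d=2,3$. Here $u$ is the velocity, $\bar u$ the filtered velocity, $p$ the pressure and $f$ a given force. The parameters satisfy $\nu,\alpha>0$, $\beta\ge1$ and $0\le\theta\le1$. The case $\beta=\theta=1$ is the modified Leray-$\alpha$ (ML-$\alpha$) model of \cite{ILT}. The case $\theta=0$ gives the hyperviscous NSE, and the NSE themselves if also $\beta=1$. The system is globally well posed when
\begin{equation}\label{wp}
2\beta+\theta\ge1+d/2.
\end{equation}

The reduction to ODEs is provided by an inertial manifold (IM), that is, a finite-dimensional invariant Lipschitz graph which tracks all solutions exponentially \cite{FST}. The classical construction needs large gaps in the spectrum. It applies to the 2D ML-$\alpha$ model \cite{HGT}, but not to the 3D one. Kostianko \cite{K} proved that the 3D ML-$\alpha$ model nevertheless has an IM over the modes $|k|^2\le N$ for infinitely many $N$. Her proof combines the spatial averaging principle of Mallet-Paret and Sell \cite{MPS} with a cut-off of individual Fourier coefficients. The result was extended to $(\beta,\theta)=(1,\frac12)$ in \cite{LS}, to $(\frac32,0)$ in \cite{GG}, and to $\beta+\theta\ge\frac32$ in \cite{KLSZ}; for time-dependent forces see \cite{WZM}. In 2D, Guo \cite{G} reached $\beta>\frac{17}{12}$ with $\theta=0$.

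These works leave two questions. The first is the size of the manifold, for which \cite{K} gives no bound. Spatial averaging requires $N$ to lie in a long gap between sums of two squares. This excludes at least $cX/\sqrt{\log X}$ of the values $N\le X$, and gaps of a given length are known to occur only at a height exponential in that length, see \cite{R}. The second question is whether an IM exists in the whole range \eqref{wp}, which includes Lions' exponent $\beta=\frac54$ in 3D and the NSE in 2D.

In the present paper we first show that, in the setting of \cite{K}, an IM exists for \emph{all but $O(\sqrt X)$} of the values $N\le X$, and that its dimension can be taken \emph{polynomial} in the Grashof number (Theorem \ref{T:poly}). The reason is that interactions of intermediate modes along a single direction need not be avoided. They are large, but almost nilpotent, as in the lift-up effect for shear flows. Only points which interact in two directions are dangerous, and these lie on finitely many lines.

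We then answer the second question for time-dependent forces which are bounded with all their derivatives (Theorem \ref{T:sharp}). In 3D, \emph{an IM exists for every such force if and only if $\beta+\theta\ge\frac32$}. In 2D, it exists for every such force if $\beta+\theta>\frac54$ and fails to exist for some force if $\beta+\theta<\frac54$. The latter case includes the NSE. Our counterexample uses the time dependence of the force in an essential way, and we do not settle the problem for time-independent forces below the threshold.

The obstruction is a pair of bounded solutions which approach each other faster than any exponential. It was used for abstract parabolic equations in \cite{EKZ} and for reaction-diffusion-advection systems in \cite{KZ}. The closest construction is that of Rowan \cite{Ro}, who obtained super-exponential decay of a passive scalar with a bounded velocity in 2D, a Lipschitz one in 3D and a spatially smooth one in 4D. As in his 4D example, we alternate between lifting the solution to a higher frequency by a shear flow and rearranging it by small controls. To work with smooth fields in 2D and 3D we need two further tools. One is a lifting mechanism based on the spectral instability of shear flows. The other is a sieve argument which finds a resonant direction at every level of the 3D spectrum.

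The paper is organized as follows. Section 2 contains notation and definitions, and Section 3 the dissipative estimates. A weighted form of the Perron method is given in Section 4. The existence results are proved in Section 5, and the counterexample is constructed in Section 6.

\section{Preliminaries}

Let $H^s$ be the space of real divergence-free fields $u=\sum_{k\in\Z^d\setminus\{0\}}u_ke^{\ii k\cdot x}$ with the norm $\|u\|_s^2=\sum|k|^{2s}|u_k|^2$. We write $H=H^0$, $\|\cdot\|=\|\cdot\|_0$, and $H_{\mathbb C}$ for the complexification of $H$. The dot product on $\mathbb C^d$ is bilinear, and $P_k$ is the orthoprojector onto $k^\perp\subset\mathbb C^d$. The orthoprojector onto the modes $|k|^2\le N$ is $\PP_N$, and $\QQ_N=1-\PP_N$. Let $A=-\Delta$, let $B(u,v)$ be the Leray projection of $(u\cdot\nabla)v$, and put
$$
g(k)=(1+\alpha^2|k|^2)^{-\theta},\qquad \sigma=3-2\beta-2\theta .
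$$
Rescaling time and velocity, we take $\nu=1$. Then \eqref{model} reads
\begin{equation}\label{eq}
\Dt u+A^\beta u+B(u,\bar u)=f,\qquad \bar u_k=g(k)u_k .
\end{equation}
We set $G=1+\sup_t\|f(t)\|$. In the original variables, $G-1$ is the Grashof number $\nu^{-2}\sup_t\|f(t)\|$. Constants may depend on $\alpha,\beta,\theta$. By $C_b^\infty$ we denote the $H$-valued functions on $\R$ all of whose derivatives in $(t,x)$, including that of order zero, are bounded.

The symmetric form $\BB(U,w)=B(U,\bar w)+B(w,\bar U)$ satisfies
\begin{equation}\label{diff}
B(u,\bar u)-B(v,\bar v)=\BB\big(\tfrac{u+v}2,u-v\big).
\end{equation}
For $v\in p^\perp$, $\eta\in q^\perp$ and $j=p+q\ne0$ we have
\begin{equation}\label{triad}
\BB(ve^{\ii p\cdot x},\eta e^{\ii q\cdot x})=\ii P_j\big[g(q)(v\cdot j)\eta+g(p)(\eta\cdot j)v\big]e^{\ii j\cdot x}.
\end{equation}

A set is \emph{absorbing} if solutions starting in a bounded subset of $H$ lie in it after a delay which depends only on that subset. A solution is \emph{complete} if it is defined on $\R$. As in \cite{K,KLSZ,G}, the non-linearity may be changed outside an absorbing set.

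\begin{definition}\label{D:im}
Equation \eqref{eq} has an IM over $\PP_NH$ if there are a map $F$, equal to $B(u,\bar u)$ on an absorbing set, and maps $\Phi(t,\cdot):\PP_NH\to\QQ_NH$, Lipschitz uniformly in $t\in\R$, whose graphs $\mathcal M(t)$ have the following properties with respect to
\begin{equation}\label{prep}
\Dt u+A^\beta u+F(u)=f.
\end{equation}

1. If $u(\tau)\in\mathcal M(\tau)$, then $u(t)\in\mathcal M(t)$ for $t\ge\tau$.

2. Every bounded complete solution satisfies $u(t)\in\mathcal M(t)$ for all $t$.

3. There are $C,\mu>0$ such that for every solution $u$ on $[\tau,\infty)$ some solution $v(t)\in\mathcal M(t)$ satisfies $\|u(t)-v(t)\|\le Ce^{-\mu(t-\tau)}\|u(\tau)-v(\tau)\|$.

If $f$ does not depend on $t$, we require the same of $\Phi$.
\end{definition}

Bounded complete solutions of \eqref{eq} lie in every absorbing set, and hence on the IM. Thus in the autonomous case the IM contains the global attractor.

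\section{Dissipative estimates}

The estimates of this section are standard (cf.\ \cite{ILT,K,KLSZ}) and are justified by Galerkin approximation. We include them to cover time-dependent forces and to follow the dependence on $G$.

\begin{theorem}\label{T:diss}
Let \eqref{wp} hold and $f\in L^\infty(\R;H)$. Then \eqref{eq} is globally well posed in $H$. If $f\in C_b^\infty$, then it has an absorbing ball in every $H^s$.
\end{theorem}
\begin{proof}
We multiply \eqref{eq} by $\bar u$ and use $(B(u,\bar u),\bar u)=0$. This bounds the left-hand side of
\begin{equation}\label{energy}
\|u(t)\|_{-\theta}^2+\int_t^{t+1}\|u\|_{\beta-\theta}^2\le CG^2
\end{equation}
for all times, and gives \eqref{energy} itself after a transient. Let $a=\frac\beta2-\theta$. By interpolation, $\int_t^{t+1}\|u\|_a^4$ is bounded. For $s\ge0$, the paraproduct estimates \cite[Ch.~2]{BCD} give
$$
\|B(u,\bar v)\|_{s-\beta}\le C\|u\otimes\bar v\|_{H^{s+1-\beta}}\le C\big(\|u\|_a\|v\|_{s+\beta/2}+\|v\|_a\|u\|_{s+\beta/2}\big).
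$$
Indeed, the regularities of $u$ and $\bar v$ add up to $s+\beta+\theta>0$. The target exponent $s+1-\beta$ is less than $s+\frac\beta2$, and by \eqref{wp} it is at most $s+\beta+\theta-\frac d2$. Interpolation and Young's inequality now yield
$$
\tfrac d{dt}\|u\|_s^2+\|u\|_{s+\beta}^2\le C\|u\|_a^4\|u\|_s^2+C\|f\|_{s-\beta}^2 .
$$
The case $s=0$ gives global existence. In the same way, the difference $w$ of two solutions with half-sum $U$ satisfies $\frac d{dt}\|w\|^2\le C\|U\|_{\beta/2}^4\|w\|^2$, which gives uniqueness. Finally, since $\beta\ge\theta$, we may start from \eqref{energy} and apply the uniform Gronwall lemma with $s=0,\beta,2\beta,\dots$
\end{proof}

\begin{lemma}\label{L:maj}
Let $d=3$, $\beta=\theta=1$, and let $f\in H$ be time independent. Then the set $\{u:|u_k|\le\rho_k\text{ for all }k\}$ is absorbing, where $\rho_k=|f_k||k|^{-2}+CG^8|k|^{-3}$.
\end{lemma}
\begin{proof}
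By the embedding $H^{3/4}\subset L^4$ and interpolation,
$$
\|B(u,\bar u)\|\le C\|u\|_{3/4}\|u\|_{-1/4}\le C\|u\|_{-1}^{7/6}\|u\|_2^{5/6}.
$$
Multiplying \eqref{eq} by $Au$ and using \eqref{energy}, we get $\frac d{dt}\|u\|_1^2+\|u\|_2^2\le CG^{14}$ after a transient. Hence $\|u(t)\|_1\le CG^7$ for $t$ larger than some $t_0$. For such $t$,
$$
|k|\,|B(u,\bar u)_k|\le C\|\nabla((u\cdot\nabla)\bar u)\|_{L^1}\le C\|u\|_1\|u\|_{-1}\le CG^8 .
$$
Solving the equation for $u_k$ from time $t_0$, we obtain $|u_k(t)|\le\rho_k$ for $t\ge t_0+1$.
\end{proof}

\section{The Perron method with weights: an abstract scheme}

The idea of running the Perron method in a modified norm is taken from \cite{K}; see also \cite{Z}. We let the weights depend on the polarization as well as on the wave vector. Choose real orthonormal bases $\{\eta_k^i\}$ of $k^\perp$ with $\eta^i_{-k}=\eta^i_k$, and put
\begin{equation}\label{star}
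\|z\|_*^2=\sum_{k,i}\omega_{k,i}^2|z_k\cdot\eta_k^i|^2,\qquad 0<c\le\omega_{k,i}\le C|k|^\beta .
\end{equation}

\begin{theorem}\label{T:perron}
Let $f\in L^\infty(\R;H)$, $N\in\mathbb N$ and $\mu=(N+\frac12)^\beta$. Let $F:H\to H^{-\beta}$ be bounded and Lipschitz, and suppose that
\begin{equation}\label{contr}
\|(A^\beta-\mu)^{-1}(F(u)-F(v))\|_*\le\tfrac12\|u-v\|_* .
\end{equation}
Then \eqref{prep} has a family $\mathcal M(t)$ over $\PP_NH$ as in Definition \ref{D:im}.
\end{theorem}
\begin{proof}
Let $\mathcal X$ be the space with the norm $(\int e^{2\mu t}\|z\|_*^2\,dt)^{1/2}$. If $e^{\mu t}h\in L^2(\R;H^{-\beta})$, then $\Dt z+A^\beta z=h$ has a unique solution $z=\mathcal Th$ with $e^{\mu t}z\in L^2(\R;H)$. The norm of $e^{\mu t}z$ in $L^2(\R;H^\beta)\cap C_b(\R;H)$ is controlled by that of $e^{\mu t}h$. Plancherel's theorem in time, applied to each coordinate, gives
$$
\|\mathcal Th\|_{\mathcal X}\le\|(A^\beta-\mu)^{-1}h\|_{\mathcal X}.
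$$
Let $p\in\PP_NH$. The solutions of \eqref{prep} on $(-\infty,\tau]$ with finite $\mathcal X$-norm and $\PP_Nu(\tau)=p$ are the fixed points of
$$
u\mapsto e^{-(t-\tau)A^\beta}p+\mathcal T\big(1_{t<\tau}(f-F(u))\big).
$$
By \eqref{contr} this map is a contraction. We set $\Phi(\tau,p)=\QQ_Nu(\tau)$. This function is Lipschitz in $p$ uniformly in $\tau$, and is independent of $\tau$ if $f$ is constant. Properties 1 and 2 follow from the description of the fixed points.

Now let $u$ be a solution on $[\tau,\infty)$. Take a smooth $\chi(t)$ equal to $0$ for $t\le\tau$ and to $1$ for $t\ge\tau+1$. The function $v=\chi u+z$ is a complete solution if
$$
z=\mathcal T\big(\chi F(u)-F(\chi u+z)+(1-\chi)f-\chi'u\big).
$$
For $z=0$ the argument of $\mathcal T$ is bounded and vanishes for $t\ge\tau+1$. So this is again a contraction in $\mathcal X$, and its fixed point gives $v(t)\in\mathcal M(t)$. For $t\ge\tau$ the difference $y=u-v$ has finite $\mathcal X$-norm, so
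$$
y=e^{-(t-\tau)A^\beta}\QQ_Ny(\tau)+\mathcal T\big(1_{t>\tau}(F(v)-F(u))\big).
$$
By \eqref{contr}, that norm is at most $Ce^{\mu\tau}\|y(\tau)\|$. The $C_b(\R;H)$ bound for $\mathcal T$ then gives property 3.
\end{proof}

\section{Existence of an inertial manifold}

We use a variant of the Fourier cut-off of \cite{K}. Suppose that $\{u:|u_k|\le\rho_k\text{ for all }k\}$ is absorbing, with $\rho_{-k}=\rho_k$. Let $W(u)$ be obtained from $u$ by replacing each coordinate $u_k\cdot\eta_k^i$ by the nearest point of the disc $\{|\zeta|\le\rho_k\}\subset\mathbb C$. Put $F(u)=B(W,\bar W)$ with $W=W(u)$. By \eqref{diff}, $F(u)-F(v)=\BB(U,h)$, where $|U_k|\le2\rho_k$ and each coordinate of $h=W(u)-W(v)$ is bounded in modulus by that of $u-v$. So Theorem \ref{T:perron} applies once we know that, for $|U_k|\le2\rho_k$, the operators $\BB(U,\cdot):H\to H^{-1}$ are uniformly bounded and
\begin{equation}\label{key}
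\|(A^\beta-\mu)^{-1}\BB(U,h)\|_*\le\tfrac12\|h\|_* .
\end{equation}
The bases $\eta_k^i$ may be chosen after $N$.

We begin with the 3D ML-$\alpha$ model and take $\rho_k$ from Lemma \ref{L:maj}. For $L=CG^8\ge1$ with a suitable $C$, and all $r\ge1$,
\begin{equation}\label{L}
\|\BB(U,h)\|\le L\|h\|,\qquad \|B(U,\bar h)\|\le L\|h\|_{-1/2},\qquad \sum_{|l|\ge r}|l|\,|\bar U_l|\le L/r .
\end{equation}
The second bound follows from $\|U\|_{L^6}\|\nabla\bar h\|_{L^3}\le C\|U\|_1\|h\|_{-1/2}$, the third from the formula for $\rho_k$, and the first from the other two. Fix
$$
K=(12L)^3,\qquad r=300L^2,\qquad \mathcal C_N=\{k\in\Z^3:\ \big||k|^2-N-\tfrac12\big|\le K\}.
$$
Two distinct points of $\mathcal C_N$ are \emph{neighbours} if their distance is at most $r$. We call $N$ \emph{regular} if no $k\in\mathcal C_N$ has neighbours $k+l_1$ and $k+l_2$ with $l_1,l_2$ linearly independent.

\begin{lemma}\label{L:count}
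At most $CL^{21}\sqrt X$ integers $N\in[1,X]$ are not regular.
\end{lemma}
\begin{proof}
We may assume $X\ge K$. There are $O(r^6)$ pairs $l_1,l_2$. Since $|2k\cdot l_i+|l_i|^2|\le2K$, each pair allows $O(K^2)$ values of $(k\cdot l_1,k\cdot l_2)$. Each value confines $k$ to a line, which contains $O(\sqrt X)$ lattice points with $|k|^2\le3X$. Each $k$ lies in $O(K)$ of the sets $\mathcal C_N$. Finally, $r^6K^3=CL^{21}$.
\end{proof}

\begin{proposition}\label{P:tri}
There is an absolute constant $C_0$ such that, for every regular $N\ge C_0L^{10}$, estimate \eqref{key} holds in some norm \eqref{star}.
\end{proposition}
\begin{proof}
On $\mathcal C_N$ we have $|k|\ge\frac12\sqrt N>K+r$. If $k$ has a neighbour $k+l$, then $|k\cdot l|\le(K+r)|l|$, so $k$ and $l$ are not parallel. We choose $\eta_k^1$ parallel to $P_kl$ and $\eta_k^2$ parallel to $k\times l$. By regularity, these directions do not depend on the neighbour. The sine of the angle between $P_kl$ and $l$ is $|k\cdot l|/(|k||l|)$, so
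\begin{equation}\label{nil}
\eta_k^2\cdot l=0,\qquad |\eta_k^1\cdot\xi|\le2(K+r)N^{-1/2}|\xi|\quad\text{for }\xi\in l^\perp .
\end{equation}
For all other $k$ the basis is arbitrary. Split $H=H_1\oplus H_2\oplus H_3$. Here $H_1$ is spanned by the polarizations $\eta_k^1$ at points which have neighbours, $H_2$ by all remaining modes with $k\in\mathcal C_N$, and $H_3$ by the modes with $k\notin\mathcal C_N$. Let $m_{ij}\le L$ be the norm of the block $H_j\to H_i$ of $\BB(U,\cdot)$.

Let $h\in H_1\oplus H_2$. By \eqref{L}, $\|B(U,\bar h)\|\le2LN^{-1/4}\|h\|$. The term $B(h,\bar U)$ sends the mode $h_k$ to the modes
$$
\ii(h_k\cdot l)P_{k+l}\bar U_l\,e^{\ii(k+l)\cdot x},
$$
and those with $|l|>r$ contribute at most $L\|h\|/r$. If $|l|\le r$ and $k+l\in\mathcal C_N$, then \eqref{nil} holds at both $k$ and $k+l$. So the displayed mode vanishes for $h\in H_2$, and its $H_1$-component is small because $\bar U_l\in l^\perp$. Thus, for large $C_0$,
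$$
m_{11},\ m_{12},\ m_{22}\le L\big(2N^{-1/4}+r^{-1}+2(K+r)N^{-1/2}\big)\le\frac1{144L}.
$$
Give $H_1,H_2,H_3$ the weights $\omega_1=12L$, $\omega_2=1$, $\omega_3=(12L)^2$. In the resulting norm, the block $H_j\to H_i$ of $(A-\mu)^{-1}\BB(U,\cdot)$ is bounded by $2m_{ij}\omega_i/\omega_j$ for $i=1,2$ and by $K^{-1}m_{3j}\omega_3/\omega_j$ for $i=3$. All nine numbers are at most $\frac16$, which proves \eqref{key}.
\end{proof}

By Lemma \ref{L:count} there is a regular $N$ between $C_0L^{10}$ and $CL^{42}$. Since $\dim\PP_NH\le CN^{3/2}$ and $L=CG^8$, we have proved our first main result, with $p=168$. We have not tried to optimize this exponent.

\begin{theorem}\label{T:poly}
Consider the ML-$\alpha$ model on $\mathbb T^3$ with a time-independent force $f\in H$. There are an absolute constant $p$ and a constant $C=C(\alpha)$ such that, for every $X\ge1$, the model has an IM over $\PP_NH$ for all but at most $CG^p\sqrt X$ integers $N\in[1,X]$. In particular, its global attractor lies in an IM of dimension at most $CG^{3p}$.
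\end{theorem}

We turn to general $\beta$ and $\theta$. Write $d_k=\big||k|^2-N-\frac12\big|\ge\frac12$. In 3D we use the lattice theorem of Mallet-Paret and Sell \cite{MPS}: \emph{for all $K,r>0$ there are infinitely many $N$ such that $\max(d_k,d_{k+l})>K$ whenever $k,l\in\Z^3$ and $0<|l|\le r$.} In 2D we bound the product $d_kd_{k+l}$ from below, instead of separating the points of a fixed annulus as in \cite{G}.

\begin{lemma}\label{L:2d}
For every $\eb\in(0,\frac12)$ there are infinitely many $N$ such that $d_kd_{k+l}\ge\frac12N^{1/2-\eb}|l|^{-2}$ for all $k,l\in\Z^2$ with $|k|\le2\sqrt N$ and $l\ne0$.
\end{lemma}
\begin{proof}
We count the $N\in[X,2X]$ for which $d_kd_{k+l}\le Y_l:=X^{1/2-\eb}|l|^{-2}$ for some such $k$ and $l$. Necessarily $|l|^2\le4\sqrt X$. For each $l$ there are $O(Y_l\log X)$ choices of the two half-integers $|k|^2-N-\frac12$ and $|k+l|^2-N-\frac12$. Each choice fixes $k\cdot l$, which leaves $O(\sqrt X)$ points $k$, and then $k$ determines $N$. The total is $O(X^{1-\eb}\log^2X)=o(X)$.
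\end{proof}

\begin{theorem}\label{T:exist}
Let $f\in C_b^\infty$. Suppose that $d=3$ and $\beta+\theta\ge\frac32$, or that $d=2$ and $\beta+\theta>\frac54$. Then \eqref{eq} has an IM over $\PP_NH$ for infinitely many $N$.
\end{theorem}
For $d=3$ this is the non-autonomous form of the result of \cite{KLSZ}.
\begin{proof}
By Theorem \ref{T:diss} we may take $\rho_l=C|l|^{-\beta-4}$, so $\BB(U,\cdot):H\to H^{-1}$ is uniformly bounded. We use the norm $\|z\|_*=\||A^\beta-\mu|^{1/2}z\|$. Put $[k]=|k|+\sqrt N$ and $\sigma_+=\max(\sigma,0)$. The matrix element of $\BB(U,\cdot)$ from $k$ to $k+l$ is at most $C\rho_l|l|[k]^{\max(1-2\theta,0)}$. Moreover, $||k|^{2\beta}-\mu|\ge cd_k[k]^{2\beta-2}$ and $[k]\le2|l|[k+l]$. Hence the operator in \eqref{key} has norm at most
$$
C\sum_{l\ne0}|l|^{-4}\sup_k\frac{[k]^{\sigma_+}}{\sqrt{d_kd_{k+l}}},
$$
with $C$ independent of $N$. If $d=3$, then $\sigma_+=0$, and the lattice theorem bounds this by $C(K^{-1/2}+r^{-1})$. If $d=2$, then $\sigma_+<\frac12$. The quotient is $O(N^{-1/4})$ for $|k|>2\sqrt N$, and by Lemma \ref{L:2d} it is $O(|l|N^{(\sigma_+-1/2+\eb)/2})$ for the other $k$. In both cases the norm is less than $\frac12$ for infinitely many $N$.
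\end{proof}

\section{Non-existence of an inertial manifold below the threshold}

Throughout this section we assume that
\begin{equation}\label{super}
\sigma>(3-d)/2,
\end{equation}
that is, $\beta+\theta<\frac32$ in 3D and $\beta+\theta<\frac54$ in 2D. Then $\theta<\frac12$, so $|k|g(k)$ increases with $|k|$ and is comparable to $|k|^{1-2\theta}$. If $w$ solves the linear equation
\begin{equation}\label{lin}
\Dt w+A^\beta w+\BB(U,w)=0,
\end{equation}
then $U+w$ and $U-w$ solve \eqref{eq} with the same force
\begin{equation}\label{force}
f=\Dt U+A^\beta U+B(U,\bar U)+B(w,\bar w).
\end{equation}
So we may choose $U$ freely, and we use it to drive $w$ to higher and higher frequencies.

A \emph{control} is a smooth function $U$ on an interval $[0,T]$ which vanishes near the endpoints and takes values in a finite-dimensional space of trigonometric polynomials in $H$. It is \emph{$r$-small} if its $C^r$-norm in $(t,x)$ is less than $1/r$. Such controls can be concatenated. Let $S_U:w(0)\mapsto w(T)$ be the solution operator of \eqref{lin} in $H_{\mathbb C}$. It depends smoothly on $U$. Since $\|\BB(U,w)\|\le C_U\|w\|_1$, equation \eqref{lin} and its adjoint have the backward uniqueness property \cite{BT}. So their solution operators are injective and have dense range.

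\subsection*{Control of the lower modes}

\begin{lemma}\label{L:triad}
If $\eta\cdot j\ne0$ and $g(q)\,q\cdot j\ne g(p)\,p\cdot j$, then the map which sends $v$ to the amplitude in \eqref{triad} is a bijection from $p^\perp$ onto $j^\perp$.
\end{lemma}
\begin{proof}
Since $\eta\cdot j\ne0$, the vectors $p,q$ span a plane. Let a tilde denote rotation by $\pi/2$ in this plane. For $v=\tilde p$, the dot product of the bracket in \eqref{triad} with $\tilde j$ equals
$$
-(\eta\cdot j)\big(g(q)\,q\cdot j-g(p)\,p\cdot j\big)\ne0 .
$$
If $d=3$ and $v$ is normal to the plane, the bracket equals $g(p)(\eta\cdot j)v$.
\end{proof}

We call an eigenfunction $\phi\in H_{\mathbb C}$ of $A$ \emph{one-sided} if its Fourier support $\Sigma$ is disjoint from $-\Sigma$. In the next proof we first excite an auxiliary high mode and then linearize, in the spirit of Coron's return method \cite{C}.

\begin{lemma}\label{L:control}
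Let $\phi$ be a one-sided eigenfunction with eigenvalue $\lambda$, and let $r\in\mathbb N$. There is $\delta\in(0,\frac12\|\phi\|)$ with the following property. If $\|w-\phi\|<\delta$, $\zeta\in\PP_{\lambda-1}H_{\mathbb C}$ and $\|\zeta\|\le\delta$, then $\PP_{\lambda-1}S_Uw=\zeta$ for some $r$-small control $U$ on $[0,2]$.
\end{lemma}
\begin{proof}
Fix $k\in\Sigma$. Take $p_0\in\Z^d$ with $\phi_k\cdot p_0\ne0$ which is neither orthogonal nor parallel to any non-zero lattice vector of length at most $2\sqrt\lambda$. Put $p=Mp_0$ and $q=k+p$, where $M$ is a large integer. Choose $\eta\in q^\perp$ with $\eta\cdot j\ne0$ for all lattice points with $0<|j|^2<\lambda$.

We have $g(p)\,p\cdot q\asymp M^{2-2\theta}\gg|k\cdot q|$. By Lemma \ref{L:triad}, there is $v$ with $\BB(ve^{\ii p\cdot x},\phi_ke^{\ii k\cdot x})=\eta e^{\ii q\cdot x}$. Let $U_0=a\chi(t)\re(ve^{\ii p\cdot x})$, where $\chi\ge0$ is a bump function supported in $(0,1)$. Let $z(t)$ be the corresponding solution of \eqref{lin} with $z(0)=\phi$. Its Fourier support lies in $\Sigma+\Z p$, so $\PP_{\lambda-1}z\equiv0$. Also $z_q(1)=-ca\eta+O(a^2)$ with $c>0$. Fix $a>0$ so small that $U_0$ is $r$-small and $z_q(1)\cdot j\ne0$ for $0<|j|^2<\lambda$.

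We claim that the derivative of $U\mapsto\PP_{\lambda-1}S_U\phi$ at $U_0$, along controls supported in $(1,2)$, is onto as a real-linear map. Otherwise Duhamel's formula gives a non-zero $\psi\in\PP_{\lambda-1}H_{\mathbb C}$ such that
$$
\re\big(\BB(V,z(t)),e^{tA^\beta}\psi\big)=0,\qquad 1<t<2,
$$
for all trigonometric polynomials $V\in H$. Choose $j$ with $\psi_j\ne0$ and take $V=\re(v'e^{\ii(j-q)\cdot x})$. The left-hand side is then a finite sum of exponentials with exponents $|j'|^{2\beta}-|q'|^{2\beta}$, where $|j'|^2<\lambda$, $q'=k'\pm p$, $k'\in\Sigma$ and $j'=q'\pm(j-q)$. Since $\phi$ is one-sided, $q'\ne q$ implies
$$
\big||q'|^{2\beta}-|q|^{2\beta}\big|\ge\big||q'|^2-|q|^2\big|=2|p\cdot(k'\mp k)|\ge2M>\lambda^\beta .
$$
So the term with $(q',j')=(q,j)$ shares its exponent with no other term, and it must vanish for every $v'$. However, $|q\cdot j|>|j|^2$ for large $M$, and therefore $g(q)\,q\cdot j\ne g(j-q)(j-q)\cdot j$. Lemma \ref{L:triad} now gives $\psi_j=0$, a contradiction. The lemma follows from the claim by the implicit function theorem.
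\end{proof}

\subsection*{Resonant directions}

The 3D case of the next lemma combines Linnik's large sieve argument for the least quadratic non-residue with Dirichlet's proof of the three squares theorem.

\begin{lemma}\label{L:nt}
Let $\frac{3-d}2<\rho<1$ and $\eb_0>0$. For every large integer $\lambda$ there are non-zero orthogonal vectors $k_0,l\in\Z^d$ such that $|l|\le\lambda^{\eb_0}$, $\lambda^\rho\le\lambda-|k_0|^2\le2\lambda^\rho$, and $|k_0+jl|^2\ne\lambda$ for all $j\in\Z$.
\end{lemma}
\begin{proof}
For $d=2$ take $k_0=(m,0)$ and $l=(0,1)$. Since $\rho>\frac12$, the inequalities hold for seven consecutive $m$. The squares modulo $7$ form the set $Q=\{0,1,2,4\}$, and $\lambda-Q\ne Q$ for every residue $\lambda$. So $\lambda-m^2$ is not a square for one of these $m$.

Let $d=3$. Put $Y=\lambda^\rho$ and $y=\lambda^{1/s}$, where $s>1/\eb_0$ is a fixed integer, large in terms of $\rho$. By the fundamental lemma of the sieve \cite[Ch.~6]{IK}, the interval $[\lambda-2Y,\lambda-Y]$ contains at least $cY/\log\lambda$ integers $M\equiv1\pmod4$ with no prime factor up to $y$. Each has fewer than $s$ prime factors.

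Let $\mathcal L$ be the set of primes $\ell\le y$ with $\ell\equiv1\pmod4$, so that $|\mathcal L|\asymp y/\log y$. Call an odd squarefree $q\in(1,\lambda]$ \emph{bad} if $|\sum_{\ell\in\mathcal L}(\frac\ell q)|\ge2^{-s}|\mathcal L|$. The Jacobi symbol $(\frac\cdot q)$ is a primitive character modulo $q$. We apply the large sieve inequality \cite[Ch.~7]{IK},
$$
\sum_{q\le\lambda}\ \sum_{\chi\ \mathrm{primitive\ mod}\ q}\Big|\sum_{n\le\lambda^2}a_n\chi(n)\Big|^2\le2\lambda^2\sum|a_n|^2,
$$
to $(\sum_{\ell\in\mathcal L}\chi(\ell))^{2s}$, for which $\sum|a_n|^2\le(2s)!\,|\mathcal L|^{2s}$. It shows that there are $O(\log^{2s}\lambda)$ bad numbers. A bad divisor of one of our integers $M$ exceeds $y$, so only $O(Yy^{-1}\log^{2s}\lambda)$ of them have a bad divisor. Only $O(y\sqrt Y)$ of them have the form $\lambda-j^2\ell$ with $\ell\in\mathcal L$. Fix an $M$ of neither kind. Expanding the product over the primes $p\mid M$, we find
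$$
\sum_{\ell\in\mathcal L}\prod_{p\mid M}\Big(1+\Big(\frac{-\ell}p\Big)\Big)\ge|\mathcal L|\big(1-(2^s-1)2^{-s}\big)>0 .
$$
Thus, for some $\ell\in\mathcal L$, the number $-\ell$ is a square modulo every $p\mid M$, and hence modulo $M$. Since $M\equiv\ell\equiv1\pmod4$, quadratic reciprocity shows that $-M$ is a square modulo $\ell$. Choose integers $a,b$ with $a^2\ell\equiv-1\pmod M$ and $b^2M\equiv-1\pmod\ell$. Then
$$
\begin{pmatrix}M&0&a\\0&\ell&b\\a&b&(1+a^2\ell+b^2M)/(M\ell)\end{pmatrix}
$$
is integral and positive definite, and has determinant $1$. Every symmetric $3\times3$ matrix with these properties is the Gram matrix of a basis of $\Z^3$ \cite[Ch.~1]{N}. The first two basis vectors are the required $k_0$ and $l$.
\end{proof}

\subsection*{Shear flows}

Let $k_0,l\in\Z^d$ be non-zero and orthogonal. For $j\in\Z$ and $p\in\mathbb N$ put
$$
m=|k_0|,\qquad q_j=k_0+jl,\qquad e_j=\frac{\tilde q_j}{|q_j|}e^{\ii q_j\cdot x},\qquad V_p=\frac{2k_0}{m^2g(k_0)}\sin(p\,l\cdot x),
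$$
where the tilde is rotation by $\pi/2$ in the plane of $k_0$ and $l$. Let $\HH\cong\ell^2(\Z;\R)$ be the closed \emph{real} span of the $e_j$. Every eigenfunction of $A$ in $\HH$ is one-sided. By \eqref{triad}, the operator $J_p=\BB(V_p,\cdot)$ acts in $\HH$ by
\begin{equation}\label{J}
J_pe_j=\gamma_{j+p,j}e_{j+p}-\gamma_{j-p,j}e_{j-p},\qquad
\gamma_{i,j}=\frac{g(q_j)\,q_j\cdot q_i-g(q_i-q_j)(q_i-q_j)\cdot q_i}{g(k_0)|q_i||q_j|}.
\end{equation}
Note that $\gamma_{-i,-j}=\gamma_{i,j}$. Our solution will start from a neutral mode, which we find by the continued fraction method of Meshalkin and Sinai \cite{MS}.

\begin{lemma}\label{L:neutral}
Fix $k_0$, and let $|l|$ be large. Then $A^\beta w+\BB(aV_1,w)=0$ for some $a>0$ and some smooth non-zero $w\in\HH$.
\end{lemma}
\begin{proof}
Put $a_j=|q_j|^{2\beta}$ and $c_j=\gamma_{j,j+1}\gamma_{j+1,j}$. The numbers $\gamma_{j\pm1,j}$ are bounded in $j$. For $j\ge1$ clearly $\gamma_{j,j+1}>0$. Also $\gamma_{j+1,j}>0$, because $g(q_j)|q_j|\ge g(l)|l|$ and $m^2+j(j+1)|l|^2>(j+1)|l||q_j|$. So the continued fractions defined by
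$$
x_j=a_j+a^2c_j/x_{j+1},\qquad j\ge1,
$$
have positive terms. They converge locally uniformly in $a$, since $a_j\to\infty$. Set $w_0=1$ and, for $j\ge1$, set $w_j=-a\gamma_{j,j-1}w_{j-1}/x_j$ and $w_{-j}=(-1)^jw_j$. Then $w=\sum w_je_j$ is smooth and satisfies all components of the equation with $j\ne0$. The component $j=0$ reads $a_0=-2a^2c_0/x_1$.

As $|l|\to\infty$ we have $c_0\sim-(g(l)/g(k_0))^2$, $c_1\le4(g(l)/g(k_0))^2$ and $a_2\to\infty$. Hence $-2c_0a_2/c_1>a_0$ for large $|l|$. Since $x_1\le a_1+a^2c_1/a_2$, the function $-2a^2c_0/x_1$ exceeds $a_0$ for large $a$. It vanishes at $a=0$, so it takes the value $a_0$.
\end{proof}

We now prepare the lifting step. By \eqref{super} we can fix $\rho$ and $\rho'$ with $\frac{3-d}2<\rho<\rho'<\min(\sigma,2\rho)$. Fix also $r\in\mathbb N$. For a large integer $\lambda$ take $k_0,l$ from Lemma \ref{L:nt}, and define $n\in\mathbb N$, $\kappa$, $n_1$ and $\eb$ by
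$$
|q_n|^2<\lambda<|q_{n+1}|^2,\qquad \kappa=m^{\rho'},\qquad n_1=\lceil10\kappa\rceil,\qquad \eb=m^{-r-3}.
$$
Asymptotic notation refers to $\lambda\to\infty$. We have $m^2\sim\lambda$ and $n\asymp m^\rho/|l|$. So, if $\eb_0$ is small enough, there is $c>0$ such that
\begin{equation}\label{scales}
n/\kappa+\kappa/n^2+\kappa|l|^{r+2}m^{-\sigma}=O(m^{-c}).
\end{equation}
From \eqref{J}, the monotonicity of $|k|g(k)$ and the inequality $\sigma\le1-2\theta$ we obtain
\begin{equation}\label{gam}
\begin{gathered}
|\gamma_{i,j}|\le2\ \text{ for }|i-j|\le2n_1,\qquad \gamma_{i,j}=1+O(m^{-c})\ \text{ for }|i|,|j|\le n_1,\\
\gamma_{j\pm1,j},\ \gamma_{j,j\pm1}=g(q_j)/g(k_0)+o(1/\kappa)\ \text{ uniformly in }j .
\end{gathered}
\end{equation}
Indeed, the two errors are $O(n_1|l|/m)$ and $O(|l|m^{2\theta-1})$. Moreover, $\gamma_{i,j}\ne0$ for $1\le|i-j|\le2$, since $g(q_j)|q_j|\gg g(2l)|2l|$.

On $\HH$ we write $A^\beta=m^{2\beta}+\tau D$, where $\tau=\beta m^{2\beta-2}|l|^2$. Then $De_j=D(j)e_j$, where $D(y)$ is the even, strictly convex function with
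$$
D(0)=0,\qquad D'(y)=2y(1+y^2|l|^2/m^2)^{\beta-1}.
$$
Let $\Omega$ be the set of $b\in\R^{2n_1}$ with $|b_1|<2\kappa$ and $|b_p|<2\eb$ for $p\ge2$. For $b\in\Omega$ put
$$
U_b=\tau\sum_pb_pV_p,\qquad L_b=D+\sum_pb_pJ_p,\qquad\text{so that}\quad A^\beta+\BB(U_b,\cdot)=m^{2\beta}+\tau L_b .
$$
By \eqref{scales} and \eqref{gam},
\begin{equation}\label{small}
\|U_b\|_{C^r}\le C\kappa|l|^{r+2}m^{-\sigma}\to0,\qquad \|L_b-D\|\le9\kappa .
\end{equation}
Let $z_1,z_2,\dots$ be the eigenvalues of the real operator $L_b$, counted with algebraic multiplicity and ordered by their real parts. Each lies within $9\kappa$ of the spectrum of $D$. For $b=0$ there is a gap between $z_{2n+1}$ and $z_{2n+2}$. The key point is that this gap can be closed.

\begin{lemma}\label{L:spec}
For large $\lambda$ there is $b\in\Omega$ such that $z_{2n+1}$ and $z_{2n+2}$ are non-real and conjugate, and $\re z_{2n}<\re z_{2n+1}<\re z_{2n+3}$.
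\end{lemma}
\begin{proof}
\emph{Step 1: $\re z_{2n+1}=(1+o(1))n^2$ uniformly on $\Omega$.}
Let $R_b=(1+n^{-2}L_b)^{-1}$. The trace norm of $R_0$ is $O(n)$. By the resolvent identity, that of $R_b-R_0$ is $O(\kappa/n)=o(n)$. Put $t_i=(1+n^{-2}\re z_i)^{-1}\in(0,2)$. The eigenvalues of $R_b$ are $(1+o(1))t_i$, uniformly in $i$. By Lidskii's trace theorem, for every fixed $k\ge1$,
$$
\frac1n\sum_it_i^k=\frac1n\operatorname{tr}R_0^k+o(1)\longrightarrow\int_\R(1+y^2)^{-k}\,dy .
$$
So all moments of the measures $n^{-1}\sum t_i\delta_{t_i}$ converge, and these measures converge weakly. Consequently, for each $x>0$, the number of eigenvalues with $\re z_i\le xn^2$ is $(2\sqrt x+o(1))n$. This proves the assertion.

\emph{Step 2: quasimodes.}
We use a discrete form of the WKB construction for non-self-adjoint operators, cf.\ \cite{D}. Let $x\in I:=[n^2/2,2n^2]$; all estimates below are uniform in $x$. Put $M=D-x+\kappa J_1$, and define $y_0,h>0$ by $D(y_0)=x$ and $h^2=D'(y_0)/\kappa$. Then $0.7n\le y_0\le1.5n$ and $h^2\asymp n/\kappa$. By \eqref{scales}, both $h$ and $1/(nh^2)$ are bounded by a negative power of $m$.

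Let $v_j=\Psi(s)$, where $s=h(j+y_0)$ and $\Psi$ is a polynomial times $e^{-s^2/4}$. Then
$$
(Mv)_j=(D(j)-x)\Psi(s)+\kappa\big(\gamma_{j,j-1}\Psi(s-h)-\gamma_{j,j+1}\Psi(s+h)\big).
$$
For real $|j|\le2n$, the $k$-th derivatives of $D(j)$ and $\gamma_{j,j\pm1}$ are $O(n^{2-k})$ and $O(n^{-k})$. We expand these coefficients at $j=-y_0$, and $\Psi(s\pm h)$ at $s$, to a fixed high order. Using \eqref{gam}, we obtain for $|j+y_0|\le n/5$
$$
-(\kappa h)^{-1}Mv=(2\partial_s+s+\mathcal R)\Psi+\text{remainder}.
$$
Here $\mathcal R$ is a finite combination of the operators $s^a\partial_s^{a'}$ with coefficients $O(m^{-c'})$, $c'>0$. If the polynomial in $\Psi$ has bounded degree and coefficients, the remainder is smaller than any prescribed power of $m$ once the order is high enough.

The operator $2\partial_s+s$ acts on the polynomial factor as $2\partial_s$. So it annihilates $e^{-s^2/4}$ and has a right inverse $\mathcal I$ on our class of functions. Take $\Psi=\sum_{k=0}^{k_1}(-\mathcal I\mathcal R)^ke^{-s^2/4}$ with $k_1$ large and fixed. Restrict $v$ to $|j+y_0|\le n/10$, which causes an error exponentially small in $(nh)^2$, and normalize it. We obtain a unit vector $\phi_-$ with $\|M\phi_-\|\le\eb^2$.

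Replacing $-y_0$ by $y_0$ reverses the sign of $s$ relative to $2\partial_s$ in the leading operator. So does multiplying $v_j$ by $(-1)^j$, and so does transposing $M$. Hence the same construction gives unit vectors $\phi_\pm,\psi_\pm$, supported in $|j\mp y_0|\le n/10$, such that
\begin{equation}\label{quasi}
\|M\phi_\pm\|,\ \|M^*\psi_\pm\|\le\eb^2,\qquad
\phi_-\approx\mathcal G_-,\quad\phi_+\approx(-1)^j\mathcal G_+,\quad\psi_+\approx\mathcal G_+,\quad\psi_-\approx(-1)^j\mathcal G_- .
\end{equation}
Here $\mathcal G_\pm$ is the sequence $e^{-h^2(j\mp y_0)^2/4}$ normalized in $\ell^2$, and $\approx$ means a relative error $o(1)$ in $\ell^1$.

\emph{Step 3: there are no other quasimodes.}
Let $n_0$ be an integer nearest to $y_0$. Suppose that $v_{n_0}=v_{-n_0}=0$, and let $v'_j=\operatorname{sign}(|j|-n_0)v_j$. By \eqref{gam},
$$
(Mv,v')\ge\sum_j|D(j)-x|v_j^2-\kappa\sum_j|\gamma_{j+1,j}-\gamma_{j,j+1}||v_jv_{j+1}|\ge\|v\|^2 .
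$$
Thus $\|Mv\|\ge\|v\|$ on a subspace of codimension two. For any non-zero $v\perp\phi_\pm$, the span of $v,\phi_+,\phi_-$ contains a non-zero vector of this subspace. By \eqref{quasi}, it follows that $\|Mv\|\ge(1-2\eb^2)\|v\|$. Let $\Pi$ and $\Pi'$ be the orthoprojectors onto the spans of $\phi_\pm$ and $\psi_\pm$. The block $(1-\Pi')M:\ker\Pi\to\ker\Pi'$ is Fredholm of index zero and is bounded below by $\frac12$. So its inverse exists and has norm at most $2$.

\emph{Step 4: a parity change.}
The Fredholm determinant $\Delta_b(x)=\det\big((D+1)^{-1}(L_b-x)\big)$ is real for real $x$, vanishes exactly at the eigenvalues, and is positive for large negative $x$. So $\Delta_b(x)>0$ means that $x$ is not an eigenvalue and that the number of eigenvalues with $\re z_i<x$ is even.

For $\iota=0,1$ let $K_\iota$ be the sum of $J_p$ over $n\le p\le4n$ with $p\equiv\iota\pmod2$. Then $\|K_\iota\|=O(n)$, and $M+\eb K_\iota=L_b-x$ for some $b=b^\iota\in\Omega$ independent of $x$. For $K$ in the segment $[K_0,K_1]$, the block $\ker\Pi\to\ker\Pi'$ of $M+\eb K$ remains invertible. Its Schur complement is the $2\times2$ matrix
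$$
\eb\big(\Pi'K\Pi+O(\eb n^2)\big)=\eb\big(\Pi'K\Pi+o(1)\big).
$$
The Fredholm determinant is the determinant of this matrix times a non-vanishing continuous function of $K$. By the location of the supports, $(K_\iota\phi_+,\psi_+)=(K_\iota\phi_-,\psi_-)=0$. By \eqref{J}, \eqref{gam} and \eqref{quasi},
$$
(K_\iota\phi_-,\psi_+)=(\tfrac12+o(1))\Gamma,\qquad (K_\iota\phi_+,\psi_-)=-(-1)^\iota(\tfrac12+o(1))\Gamma,
$$
where $\Gamma=\|\mathcal G_+\|_{\ell^1}\|\mathcal G_-\|_{\ell^1}\ge1$. Hence $\Delta_{b^0}(x)\Delta_{b^1}(x)<0$ for all $x\in I$. One of the two factors is therefore positive on $I$. So $\Delta_b>0$ on $I$ for all $b$ in a non-empty open set $\Omega'\subset\Omega$.

\emph{Step 5: removing coincidences.}
Since $D(n_1+1)-D(n_1)>20\kappa$, the first $2n_1+1$ eigenvalues are separated from the others by a fixed vertical line. Consider the product of the differences $(z_i+z_j)-(z_{i'}+z_{j'})$ over all distinct pairs $(i,j)\neq(i',j')$ of their indices with $i\le j$ and $i'\le j'$. It is symmetric in these eigenvalues, so it is analytic on $\Omega$.

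It does not vanish identically. Indeed, as $t\to0$ the relevant eigenvalues of $L_{tb}$ are $o(t)$ and $D(j)\pm\ii tb_{2j}\gamma_{j,-j}+o(t)$, $1\le j\le n_1$. If the numbers $b_{2j}\gamma_{j,-j}$ are rationally independent, then two different sums differ either in their imaginary parts at order $t$ or in their real parts at order one.

Choose $b\in\Omega'$ where the product is non-zero. Then these eigenvalues are simple, and two of them with equal real parts are conjugate. By Step 1, $x=\re z_{2n+1}$ lies in $I$. Since $\Delta_b(x)>0$, the line $\re z=x$ carries exactly one non-real conjugate pair, and an even number of eigenvalues lie to its left. That number is $2n-1$ or $2n$, so it is $2n$.
\end{proof}

\begin{proposition}\label{P:lift}
For every $r\in\mathbb N$ and every large integer $\lambda$, there are an $r$-small control $U$ and a unit vector $\xi\in\PP_{\lambda-1}\HH$ such that $0\ne S_U\xi\in\QQ_\lambda\HH$.
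\end{proposition}
\begin{proof}
In this proof all controls are $r$-small and take values in the span of the $V_p$. Write $\Lambda$ for the exterior power of order $2n+1$, and let $\omega=e_{-n}\wedge\dots\wedge e_n$. Then $\Theta(U)=(\Lambda S_U\,\omega,\omega)$ is the determinant of the compression of $S_U$ to $\PP_{\lambda-1}\HH=\PP_\lambda\HH$. Since $S_U$ is injective, we need only find a zero of $\Theta$. For the zero control $\Theta>0$. Considering $sU$ with $0\le s\le1$, we see that it is enough to find $U$ with $\Theta(U)<0$.

We first show that the closed span $\mathcal V$ of the vectors $\Lambda S_U\,\omega$ is all of $\Lambda\HH$. It is invariant under every $\Lambda S_U$. In particular it is invariant under $\Lambda e^{-tD}$, and so under the projectors $\Pi_\mu$ onto the eigenspaces where $\Lambda e^{-tD}=e^{-t\mu}$. Differentiating in the amplitude of a control $\chi(t)V_p$ with $\chi\ge0$, we see that $\mathcal V$ is invariant under $\Pi_{\mu'}\hat J_p\Pi_\mu$. Here the hat denotes the induced derivation of $\Lambda\HH$.

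Hence the finitely supported vectors of $\mathcal V$ form a space invariant under $\sum_\mu\Pi_{\mu+y}\hat J_p\Pi_\mu$ for each $y$. Take $y=D(j+p)-D(j)$ with $p=1$ or $2$. By strict convexity of $D$, this operator is a non-zero multiple of the derivation induced by
$$
T_j^p=E_{j+p,j}-E_{-j-p,-j},
$$
where $E_{i,j}$ are the matrix units. The matrices $T_0^1$, $T_{-1}^1$ and their commutators with $T_{-1}^2$ span $E_{\pm1,0}$ and $E_{0,\pm1}$. Commutators with the $T_j^1$ then give all $E_{j,0}$ and $E_{0,j}$ with $j\neq0$, and so all $E_{i,j}$ with $i\ne j$. Since $\omega\in\mathcal V$, every wedge of basis vectors lies in $\mathcal V$, as claimed. The same argument applies to the vectors $\Lambda S_U^*\,\omega$.

Now take $b$ from Lemma \ref{L:spec} and form the following control $U$. Apply a control $U'$, switch on $U_b$ in unit time with a fixed smooth profile, keep it for a time $T$, switch it off in the same way, and apply a control $U''$. By \eqref{small}, $U$ is $r$-small for large $\lambda$. Up to a positive factor,
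$$
\Theta(U)=(\Lambda e^{-\tau TL_b}\omega',\omega''),\qquad \omega'=\Lambda(S_{\rm on}S_{U'})\omega,\quad\omega''=\Lambda(S_{U''}S_{\rm off})^*\omega .
$$
The compact semigroup $\Lambda e^{-tL_b}$ has exactly two leading exponents, the non-real number $\zeta=z_1+\dots+z_{2n+1}$ and its conjugate, and both are simple. The operators $S_{\rm on}$ and $S_{\rm off}^*$ have dense range, so the vectors $\omega'$ span a dense subspace, and so do the vectors $\omega''$. We can therefore choose $U'$ and $U''$ so that, as $T\to\infty$,
$$
(\Lambda e^{-\tau TL_b}\omega',\omega'')=\re(ce^{-\tau T\zeta})+o(e^{-\tau T\re\zeta}),\qquad c\ne0 .
$$
This is negative for some large $T$.
\end{proof}

\subsection*{The counterexample}

\begin{theorem}\label{T:counter}
Let \eqref{super} hold. Then there are a force $f\in C_b^\infty$ and two different solutions $u_\pm\in C_b^\infty$ of \eqref{eq} such that
\begin{equation}\label{superexp}
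\lim_{t\to+\infty}e^{\mu t}\|u_+(t)-u_-(t)\|=0\quad\text{for every }\mu>0 .
\end{equation}
No bounded linear operator $\Pi$ of finite rank satisfies $\|u_+(t)-u_-(t)\|\le\|\Pi(u_+(t)-u_-(t))\|$ for all $t$.
\end{theorem}
\begin{proof}
Choose $\lambda_*$ and integers $r(\lambda)\to\infty$ so that Proposition \ref{P:lift} holds with $r=r(\lambda)\ge1$ for all $\lambda\ge\lambda_*$. For $t\le0$ let $U=aV_1$ and $w$ be the stationary pair of Lemma \ref{L:neutral}, with $|k_0|^2\ge\lambda_*$. On $[0,1]$ switch $U$ off smoothly. Let $\phi_1$ be the lowest non-zero spectral component of $w(1)$. It is a one-sided eigenfunction with eigenvalue $\lambda_1\ge\lambda_*$.

Given a one-sided eigenfunction $\phi_i$ with eigenvalue $\lambda_i$, take $\delta_i$ from Lemma \ref{L:control} and $U_i,\xi_i$ from Proposition \ref{P:lift}, both with $r=r(\lambda_i)$. Let $\phi_{i+1}$ be the lowest non-zero spectral component of $S_{U_i}\xi_i$. It is one-sided, and $\lambda_{i+1}>\lambda_i$. Define the open cones
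$$
\mathcal O_i=\{cv:\ c>0,\ \|v-\phi_i\|<\delta_i\}\subset H_{\mathbb C}.
$$
When $U=0$, the lowest spectral component eventually dominates. So, prolonging $U_i$ by zero, we may assume that $S_{U_i}\xi_i\in\mathcal O_{i+1}$. Likewise, keeping $U=0$ after time $1$, we reach a time $t_1$ with $w(t_1)\in\mathcal O_1$.

Suppose that $U$ is defined up to a time $t_i$ and that $w(t_i)=cv$ with $c>0$ and $\|v-\phi_i\|<\delta_i$. Put $\mu_i=(\lambda_i-1)^\beta$ and let $T$ be large. The vector $\zeta=\delta_ie^{T(A^\beta-\mu_i)}\xi_i$ has norm at most $\delta_i$. By Lemma \ref{L:control}, an $r(\lambda_i)$-small control achieves $\PP_{\lambda_i-1}w(t_i+2)=c\zeta$. We then keep $U=0$ for a time $T$, which gives
$$
w(t_i+2+T)=c\delta_ie^{-\mu_iT}\big(\xi_i+O(e^{-(\lambda_i^\beta-\mu_i)T})\big).
$$
Finally we apply $U_i$ and call the end time $t_{i+1}$. For large $T$ we have $w(t_{i+1})\in\mathcal O_{i+1}$. Moreover,
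$$
\|w(t)\|\le C_ie^{-\mu_i(t-t_i)}\|w(t_i)\|,\qquad t_i\le t\le t_{i+1},
$$
where $C_i$ depends only on $\phi_i$, $\delta_i$ and $U_i$, which were fixed in advance. Increasing $T$, we ensure that $C_{i+1}\|w(t_{i+1})\|\le e^{-\mu_it_{i+1}/2}$. Then $\|w(t)\|\le e^{-\mu_it/2}$ on $[t_{i+1},t_{i+2}]$.

This defines $U$ on $\R$, and $U\in C_b^\infty$ because $r(\lambda_i)\to\infty$. The solution $w$ is bounded and decays faster than any exponential. Since $U$ is real, we may replace $w$ by its real or imaginary part, choosing one which is non-zero at $t=0$. By parabolic smoothing, $w\in C_b^\infty$. Now $u_\pm=U\pm w$ and the force \eqref{force} satisfy \eqref{superexp}.

Suppose that $\|w(t)\|\le\|\Pi w(t)\|$ for all $t$. For large $N$ we have $\|\Pi\QQ_N\|\le\frac12$, and so $\|w\|\le C\|\PP_Nw\|$. Then \eqref{lin} gives $\|\Dt\PP_Nw\|\le C\|w\|\le C'\|\PP_Nw\|$. Hence $\|\PP_Nw(t)\|\ge ce^{-C't}$ for $t\ge0$ with some $c>0$, which contradicts \eqref{superexp}.
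\end{proof}

An IM over $\PP_NH$ would contain both $u_+(t)$ and $u_-(t)$, and then a multiple of $\PP_N$ would be an operator of the kind just excluded. Together with Theorem \ref{T:exist}, this proves our second main result.

\begin{theorem}\label{T:sharp}
Let $\nu,\alpha>0$, $\beta\ge1$ and $0\le\theta\le1$, and assume \eqref{wp}.

{\rm1.} On $\mathbb T^3$, system \eqref{model} has an IM for every $f\in C_b^\infty$ if and only if $\beta+\theta\ge\frac32$.

{\rm2.} On $\mathbb T^2$, it has an IM for every $f\in C_b^\infty$ if $\beta+\theta>\frac54$. If $\beta+\theta<\frac54$, and in particular for the Navier--Stokes equations, there is $f\in C_b^\infty$ for which it has no IM.
\end{theorem}

\begin{remark}
Theorem \ref{T:counter} concerns two smooth solutions of the original equation, so it does not depend on any cut-off. Two solutions of a system of ODEs with a uniformly Lipschitz right-hand side cannot approach each other at the rate \eqref{superexp}. Thus the theorem also excludes every uniformly bi-Lipschitz reduction of the bounded complete solutions to such a system.
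\end{remark}

\begin{remark}
It was suggested in \cite{K} that, for $\beta=1$, the exponent $\theta=\frac12$ is critical for spatial averaging even in 2D. Theorem \ref{T:sharp} shows that for the existence of an IM in 2D, with forces in $C_b^\infty$, the critical exponent is $\theta=\frac14$. For $\theta=0$ it lowers the exponent $\frac{17}{12}$ of \cite{G} to $\frac54$, although \cite{G} needs less regularity of the force.
\end{remark}

\begin{remark}
We have not decided the 2D endpoint $\beta+\theta=\frac54$, nor whether the force in Theorem \ref{T:counter} can be taken time independent. For time-independent forces, the preprint \cite{LS2} announces IMs for the 2D NSE and for $\beta=\frac54$, $\theta=0$ in 3D, while the later papers \cite{KLSZ,G} list the 2D problem as open. By Theorem \ref{T:sharp}, any proof of such statements must use that the force does not depend on time.
\end{remark}

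\end{document}
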